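\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,booktabs,geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\bd}{\bar\delta}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title{Degree sums of cliques between consecutive Tur\'an numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\Delta_r(n,m)$ be the largest integer such that every graph with $n$ vertices and $m$ edges has an $r$-clique with at least this degree sum. The problem of finding this function goes back to Bollob\'as and Erd\H{o}s (1975). It was solved for $m\ge t_r(n)$, where $t_r(n)$ is the size of the $r$-partite Tur\'an graph. For $t_{r-1}(n)<m<t_r(n)$ it has remained open, even for triangles.

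For every $r\ge3$, we determine $\Delta_r(n,m)$ up to an additive constant on the top quarter of this interval. In particular, $\Delta_3(n,m)=\sqrt{48m}-2n+O(1)$ for $0.31n^2\le m\le n^2/3$. We also prove that $\Delta_3(n,m)>6.88\sqrt m-2n$ for all $m>n^2/4$. Hence every graph above the Mantel threshold has a triangle with degree sum greater than $1.44n$. This improves Fan's constant $1.3125$ from 1988. The optimal constant, which we do not determine, is at most $1.464$. The proofs localize at vertices of largest weighted degree and then use an inequality valid on every edge, in place of the choice of one extremal edge.
\end{abstract}

\section{Introduction}\label{sec-1}

Let $t_r(n)$ be the number of edges of the $r$-partite Tur\'an graph $T_{n,r}$. By Tur\'an's theorem, a graph with $n$ vertices and more than $t_{r-1}(n)$ edges contains an $r$-clique. We ask how large the degrees in such a clique can be guaranteed to be. Put
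\[
 \Delta_r(G)=\max\Bigl\{\sum_{v\in R}d(v): R\text{ is an $r$-clique of }G\Bigr\},
\]
with $\Delta_r(G)=0$ if there is no $r$-clique. Let $\Delta_r(n,m)$ be the minimum of $\Delta_r(G)$ over all graphs with $n$ vertices and $m$ edges.

Bollob\'as and Erd\H{o}s~\cite{BE} conjectured that $\Delta_r(n,m)\ge 2rm/n$ whenever $m\ge t_r(n)$. After work of Edwards~\cite{Ed1,Ed2} and Faudree~\cite{Fau}, Bollob\'as and Nikiforov~\cite{BN} proved this for all $r$ and $n$. Nearly regular graphs show that the bound is sharp up to an additive constant.

In the remaining interval
\begin{equation}\label{e-range}
 t_{r-1}(n)<m<t_r(n),
\end{equation}
irregular graphs do better. Bollob\'as and Nikiforov describe $\Delta_r(n,m)$ there as ``essentially unknown even for $r=3$''. The best known special case is $r=3$ and $m=\lfloor n^2/4\rfloor+1$, which is Problem~1033 in the collection~\cite{Bloom} of problems of Erd\H{o}s. The results of Erd\H{o}s and Laskar~\cite{EL} and Fan~\cite{Fan} give
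\begin{equation}\label{e-fan}
 \frac{21}{16}n\le\Delta_3\bigl(n,\lfloor n^2/4\rfloor+1\bigr)\le 2(\sqrt3-1)n+O(1).
\end{equation}
The two constants are $1.3125$ and $1.4641\ldots$\,.

\subsection{Main results}

For $r\ge3$, put
\[
 B_r(\gamma)=\frac{1+\gamma}{r}-\frac{(r-2)\gamma^2}{8r}.
\]
This function is strictly increasing on $[0,4/(r-2)]$. Our first theorem solves the problem on the upper part of~\eqref{e-range}, for cliques of every order.

\begin{theorem}\label{thm-1}
Let $r\ge3$, $n\ge r$ and $m\le t_r(n)$. Suppose that $1-2m/n^2=B_r(\gamma)$ with $0\le\gamma<\frac3{7r}$. Then
\[
 (r-1-\gamma)n\ \le\ \Delta_r(n,m)\ \le\ (r-1-\gamma)n+O_r(1).
\]
\end{theorem}

On~\eqref{e-range}, the quantity $1-2m/n^2$ runs from $\frac1r$ to $\frac1{r-1}$, up to rounding. Since
\[
 B_r\Bigl(\frac3{7r}\Bigr)>\frac1r+\frac{0.4}{r^2}>\frac1r+\frac14\Bigl(\frac1{r-1}-\frac1r\Bigr),
\]
the theorem covers more than a quarter of these densities for every $r$, and more than two fifths for large $r$. For triangles, it reads as follows.

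\begin{corollary}\label{cor-2}
If $0.31n^2\le m\le n^2/3$, then $\Delta_3(n,m)=\sqrt{48m}-2n+O(1)$.
\end{corollary}

Our second theorem applies to triangles on the whole of~\eqref{e-range}. Note that $\sqrt{48}=6.928\ldots$\,.

\begin{theorem}\label{thm-3}
Every graph $G$ with $n$ vertices and $m>n^2/4$ edges satisfies
\[
 \Delta_3(G)\ >\ 6.88\sqrt m-2n\ >\ 1.44n .
\]
On the other hand, $\Delta_3(n,m)<\sqrt{48m}-2n+12$ for $n^2/4<m\le n^2/3$.
\end{theorem}

Theorem~\ref{thm-3} is not sharp, and it does not determine the constant in~\eqref{e-fan}. It locates $\Delta_3(n,m)$ within about $1.7\%$ at every density in~\eqref{e-range}, and it closes more than five sixths of the gap in~\eqref{e-fan}.

\medskip\noindent
\textbf{The extremal graphs.}
Take a complete $r$-partite graph in which $r-2$ classes have size $(1+\gamma/2)n/r$ and the other two classes are smaller by $\gamma n/4$. Delete $\gamma n/2$ disjoint perfect matchings between the two small classes. Every $r$-clique then has degree sum $(r-1-\gamma)n$. For $r=3$, this is the join of an independent set and a regular bipartite graph, which gives the upper bound in~\eqref{e-fan}. Constructions of this kind are known~\cite{EL,Fan,Fau}. The new content of our theorems is in the lower bounds.

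\subsection{Related work}

Erd\H{o}s and Laskar~\cite{EL} met the problem while studying chordal subgraphs. They proved a lower bound $(1+c)n$ at the Mantel threshold, for some $c>0$. Fan~\cite{Fan} proved that $\Delta_3(n,m)\ge 21m/(4n)$ for $m>n^2/4$, and he gave a stronger bound for $m\ge0.26n^2$. Theorem~\ref{thm-3} improves both bounds for $m\le0.29n^2$, and Corollary~\ref{cor-2} replaces them by the true value for $m\ge0.31n^2$.

For general $r$, a construction of Erd\H{o}s (see~\cite{Fau}) shows that the bound $2rm/n$ fails inside~\eqref{e-range}. Bollob\'as and Nikiforov~\cite{BN} proved a stability theorem: for every $\varepsilon>0$ there is $\eta>0$ such that $\Delta_r(n,m)\ge(1-\varepsilon)2rm/n$ when $n$ is large and $m>t_r(n)-\eta n^2$. Theorem~\ref{thm-1} is the sharp form of this statement.

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{lcc}
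\toprule
Range & Earlier lower bound & This paper\\
\midrule
$r=3$, $m=\lfloor n^2/4\rfloor+1$ & $1.3125n$ \cite{Fan} & $1.44n$\\
$r=3$, $0.31n^2\le m\le n^2/3$ & $2n+\frac4n\bigl(\sqrt{m(4m-n^2)}-m\bigr)$ \cite{Fan} & $\sqrt{48m}-2n$\\
$r\ge3$, $m$ close to $t_r(n)$ & $(1-\varepsilon)2rm/n$ \cite{BN} & $(r-1-\gamma)n$\\
\bottomrule
\end{tabular}
\caption{Lower bounds on $\Delta_r(n,m)$. In the last two rows, the new bound is sharp up to an additive constant.}
\end{table}

\subsection{Proof overview and organization}

\noindent
\textbf{Proof overview.}
Faudree's greedy algorithm~\cite{Fau}, which is also the basis of~\cite{BN}, repeatedly picks a vertex of largest degree in the common neighborhood of the earlier vertices. After $r-2$ steps, one needs an edge with large degree sum in the common neighborhood $U$. Below $t_r(n)$, a large average degree on $U$ does not guarantee such an edge, because many vertices of high degree may share a few neighbors of low degree. These neighbors must then miss many vertices outside $U$. However, the greedy choice does not show that the missing edges reduce the size of the graph.

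We overcome this with a scheme that Li~\cite{Li} introduced to count $K_4$-saturating non-edges in graphs with spectral radius above $\sqrt m$. He localizes at a vertex of largest Perron coordinate and charges each vertex of its neighborhood for the weight that it misses outside. He then sums one comparison over all edges of the neighborhood, instead of choosing an extremal edge.

To prove Theorem~\ref{thm-1}, we replace the Perron vector by weights that discount vertices of low degree. This puts a definite cost on each missing edge (Lemma~\ref{lem-step}). A sum over all edges inside $U$ then bounds the gain from high degrees against this cost (Lemma~\ref{lem-avg}). For Theorem~\ref{thm-3}, the weights come from Brouwer's fixed point theorem. They are chosen so that a single inequality holds on every edge of the graph.

\medskip\noindent
\textbf{Organization.}
Sections~\ref{sec-2} and~\ref{sec-3} prove the lower bound in Theorem~\ref{thm-1}. Section~\ref{sec-4} is independent of them and proves the lower bound in Theorem~\ref{thm-3}. The constructions are in Section~\ref{sec-5}, and Section~\ref{sec-6} discusses what remains open.

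\section{Weighted degrees and localization}\label{sec-2}

Let $G$ have vertex set $V$, with $n$ vertices and $m$ edges. For $S\subseteq V$ and a function $\varphi$ on $V$, write
\[
 \|S\|=\frac{|S|}n,\qquad \varphi(S)=\int_S\varphi=\frac1n\sum_{x\in S}\varphi(x).
\]
Put $\delta(x)=\|N(x)\|$ and $\bd(x)=1-\delta(x)$. Thus $\int_V\bd=1-2m/n^2$. We also write $t_+=\max\{t,0\}$.

\subsection{Where the formula comes from}

\begin{proposition}
If $G$ is the join of a nonempty independent set and a graph $H$ with at least one edge, then $\Delta_3(G)\ge\sqrt{48m}-2n$.
\end{proposition}
\begin{proof}
Let $H$ have $s$ vertices. The average of $d_H(x)+d_H(y)$ over the edges $xy$ of $H$ is at least $4e(H)/s$, and $e(H)=m-s(n-s)$. So some triangle has degree sum at least
\[
 s+2(n-s)+\frac{4e(H)}s=3s+\frac{4m}s-2n\ge\sqrt{48m}-2n. \qedhere
\]
\end{proof}

For arbitrary graphs, we shall prove the following statement.

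\begin{proposition}\label{prop-main}
Let $r\ge3$ and $0<\gamma\le\frac3{7r}$. If every $r$-clique $R$ of $G$ satisfies $\sum_{x\in R}\bd(x)\ge1+\gamma$, then $\int_V\bd\ge B_r(\gamma)$.
\end{proposition}

Until the end of Section~\ref{sec-3}, we assume that $G$ is a counterexample to Proposition~\ref{prop-main}.

\subsection{A weighted greedy step}

For $F\in[0,1]$, put
\[
 \varrho_F=1-F+\frac\gamma3,\qquad \ell_F(x)=\frac{(F-\delta(x))_+}{\varrho_F}.
\]
The weight $\ell_F(x)$ is continuous and nondecreasing in $F$.

Let $V_1=V$. Given a nonempty set $V_i$, choose $F_i\in[0,1]$ such that
\begin{equation}\label{e-Fi}
 F_i=\max_{x\in V_i}\bigl[\delta(x)-\ell_{F_i}(N(x)\cap V_i)\bigr].
\end{equation}
Such a value exists by the intermediate value theorem, since the right side is at least $0$ at $F_i=0$ and at most $1$ at $F_i=1$. Let $u_i$ attain the maximum, and put
\[
 \ell_i=\ell_{F_i},\qquad V_{i+1}=V_i\cap N(u_i),\qquad W_i=V_i\setminus N(u_i),
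\]
\[
 a_i=\bd(u_i),\qquad w_i=\|W_i\|,\qquad z_i=a_i-w_i\ge0,\qquad L_i=\ell_i(W_i).
\]
Finally, let $\mu_i(y)=\|W_i\setminus N(y)\|$. By the choice of $u_i$,
\begin{equation}\label{e-ui}
 \delta(u_i)=F_i+\ell_i(V_{i+1}).
\end{equation}

\begin{lemma}\label{lem-step}
Every $y\in V_i$ satisfies $\bd(y)\ge a_i-L_i$. Moreover,
\[
 \int_{W_i}\bd\ \ge\ w_ia_i+\int_{V_{i+1}}\ell_i\mu_i+\Bigl(z_i+\frac\gamma3\Bigr)L_i .
\]
\end{lemma}
\begin{proof}
By~\eqref{e-Fi} and~\eqref{e-ui}, we have $\delta(y)\le F_i+\ell_i(V_i)=\delta(u_i)+L_i$, which is the first assertion.

Next, every $x\in W_i$ satisfies
\[
 \delta(x)\le F_i+\ell_i(N(x)\cap V_{i+1})+L_i-\varrho_{F_i}\ell_i(x).
\]
Indeed, if $\ell_i(x)=0$, this follows from~\eqref{e-Fi}. Otherwise $\delta(x)=F_i-\varrho_{F_i}\ell_i(x)$. Summing over $W_i$ and using~\eqref{e-ui}, we obtain
\[
 \int_{W_i}\delta\le w_i\delta(u_i)-\int_{V_{i+1}}\ell_i\mu_i-(\varrho_{F_i}-w_i)L_i.
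\]
Since $F_i\le\delta(u_i)$, we have $\varrho_{F_i}-w_i\ge z_i+\gamma/3$.
\end{proof}

\subsection{Localization at a clique}

Perform $r-2$ steps, stopping earlier if the remaining set is empty. Let $U$ be the remaining set, and put
\[
 s=\|U\|,\qquad z=\sum_iz_i,\qquad \Lambda=\sum_iL_i,\qquad \mu=\sum_i\mu_i.
\]
We claim that $s>z$. Otherwise, write $s=\sum s_i$ with $0\le s_i\le z_i$. Lemma~\ref{lem-step} gives $\int_U\bd\ge\sum s_i(a_i-L_i)$, and then
\[
 \int_V\bd\ge\sum_i(w_i+s_i)a_i\ge\sum_i(w_i+s_i)^2\ge\frac1{r-2}>B_r(\gamma),
\]
a contradiction. In particular, $U$ is nonempty, and it is the common neighborhood of the clique $u_1,\dots,u_{r-2}$.

Define
\[
 b=\frac12\Bigl(1+\gamma-\sum_ia_i\Bigr),\qquad k=s-b,\qquad t_y=b-\bd(y),\qquad D=\max_{y\in U}t_y.
\]
Since $s=1-\sum a_i+z$, we have
\begin{equation}\label{e-k}
 k=b-\gamma+z,\qquad s-2k=\gamma-z.
\end{equation}
An edge inside $U$ forms an $r$-clique with $u_1,\dots,u_{r-2}$. Hence
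\begin{equation}\label{e-edge}
 t_y+t_{y'}\le0\qquad\text{for every edge $yy'$ of }G[U].
\end{equation}
Also, every $y\in U$ satisfies
\begin{equation}\label{e-deg}
 \|N(y)\cap U\|=s-\bd(y)+\mu(y)=k+t_y+\mu(y).
\end{equation}
Applying these two facts to a vertex with $t_y=D$, we get
\begin{equation}\label{e-C}
 \|\{y\in U: t_y\le-D\}\|\ge k+D.
\end{equation}

Fix an index $j$ for which $F_j$ is smallest, and put $\ell=\ell_j$, $\varrho=\varrho_{F_j}$ and $\phi=F_j-1+b$. Then $\ell\le\ell_i$ for all $i$, and
\begin{equation}\label{e-ell}
 \varrho=b-\phi+\frac\gamma3,\qquad \ell(y)=\frac{(\phi-t_y)_+}{\varrho}.
\end{equation}
The rest of the proof concerns the two quantities
\[
 X=\int_U(t_y-\ell\mu)-\frac\gamma3\Lambda,\qquad E=\phi+\ell(U)+\Lambda .
\]

\begin{lemma}\label{lem-loc}
We have $0<D<\gamma/2$, $b\ge7\gamma/3$ and $E\ge D$. Moreover,
\[
 X>0\qquad\text{and}\qquad X+\frac\gamma6E>\frac{\gamma^2}{32}.
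\]
\end{lemma}
\begin{proof}
Put $E_i=b-a_i$. Lemma~\ref{lem-step} gives $E_i+L_i\ge D$. By~\eqref{e-ui},
\[
 E_j=\phi+\ell(V_{j+1})\le\phi+\ell(U)+\sum_{i>j}L_i.
\]
Thus $E\ge E_j+L_j\ge D$.

Summing Lemma~\ref{lem-step} over $i$ and adding $\int_U\bd=sb-\int_Ut_y$, we obtain
\begin{equation}\label{e-sum}
 \int_V\bd\ \ge\ b-\sum_ia_iE_i+\sum_iz_i(E_i+L_i)-X .
\end{equation}
Let $\sigma=\sum E_i$, so that $rb=1+\gamma+\sigma$. Put $e_i=E_i-\gamma/4$ and $c=\frac1r\sum e_i$. Expanding, we find
\[
 b-\sum_ia_iE_i=\frac{1+\gamma-\gamma\sigma-\sigma^2}{r}+\sum_iE_i^2=B_r(\gamma)+\Omega,
\]
where
\[
 \Omega=\sum_ie_i^2-rc^2=\sum_i(e_i-c)^2+2c^2 .
\]
As $G$ is a counterexample, \eqref{e-sum} yields $X>\Omega+zD$. If $D\le0$, then $X\le sD\le zD$, which is impossible. So $D>0$ and $X>\Omega\ge0$.

By~\eqref{e-k} and~\eqref{e-C},
\[
 X\le\int_Ut_y\le D(s-2k-2D)\le D(\gamma-2D)\le\frac{\gamma^2}8.
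\]
Hence $D<\gamma/2$ and $|c|<\gamma/4$. It follows that
\[
 b=\frac1r+\frac\gamma{2r}+\frac\gamma4+c>\frac1r\ge\frac{7\gamma}3.
\]
Finally,
\[
 X>\Omega\ge\frac23e_j^2=\frac{\gamma^2}{32}-\frac\gamma6E_j+\frac23\Bigl(E_j-\frac\gamma8\Bigr)^2\ge\frac{\gamma^2}{32}-\frac\gamma6E. \qedhere
\]
\end{proof}

\section{Edge averaging}\label{sec-3}

We now show that $X+\gamma E/6\le\gamma^2/32$, contrary to Lemma~\ref{lem-loc}. Note that $k>0$ by~\eqref{e-k} and Lemma~\ref{lem-loc}. Define
\[
 p(t)=t-\frac{(\phi+t)_+(k+t)}{\varrho},\qquad g=\max_{0\le t\le D}p(t)_+ .
\]
Thus $0\le g\le D$. Let $\chi$ be the odd function that satisfies
\[
 \chi(t)=\frac{(t-g)_+}{k+t}\quad(0\le t\le D),\qquad \chi(t)=\chi(D)\quad(t\ge D).
\]
It is nondecreasing. By the definition of $g$, we have $\chi(t)\le(\phi+t)_+/\varrho$ for all $t\ge0$.

For $t\le D$, put $J(t)=t-\chi(t)(k+t)$. Explicitly,
\begin{equation}\label{e-J}
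 J(t)=
 \begin{cases}
 \min\{t,g\}, & -g\le t\le D,\\
 -g-2|t|\chi(|t|), & -D\le t\le-g,\\
 J(-D)+(1+\chi(D))(t+D), & t\le-D.
 \end{cases}
\end{equation}

\begin{lemma}\label{lem-avg}
Let $0\le\lambda\le1$, and suppose that $J(t)+\lambda(\phi-t)_+\le g+A$ for all $t\in[-D,D]$. Then
\[
 X+\frac\gamma3\Lambda+\lambda\varrho\,\ell(U)\ \le\ (\gamma-z)g-2D^2+(b-D)A+\lambda(k+D)(\phi+D)_+ .
\]
\end{lemma}
\begin{proof}
By~\eqref{e-edge}, we have $\chi(t_y)+\chi(t_{y'})\le0$ on every edge $yy'$ of $G[U]$. Summing over all these edges and using~\eqref{e-deg}, we get
\[
 \int_U\chi(t_y)\bigl(k+t_y+\mu(y)\bigr)\le0.
\]
By~\eqref{e-ell} and the bound on $\chi$ above, $\ell(y)+\chi(t_y)\ge0$ for every $y$. Therefore
\[
 X+\frac\gamma3\Lambda=\int_U(t_y-\ell\mu)\le\int_U\Bigl[J(t_y)-\bigl(\ell(y)+\chi(t_y)\bigr)\mu(y)\Bigr]\le\int_UJ(t_y).
\]
So the left side of the lemma is at most $\int_U\Psi(t_y)$, where $\Psi(t)=J(t)+\lambda(\phi-t)_+$.

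By~\eqref{e-J} and $\lambda\le1$, we have $\Psi(t)\le\Psi(-D)\le g+A$ for $t\le-D$. Now~\eqref{e-C} gives
\[
 \int_U\Psi(t_y)\le(s-k-D)(g+A)+(k+D)\Psi(-D).
\]
It remains to substitute $(k+D)J(-D)=-(k+D)g-2D(D-g)$, and to use $s-2k=\gamma-z$ and $s-k=b$.
\end{proof}

\begin{lemma}\label{lem-g}
We have
\[
 2D^2<\gamma g,\qquad \frac{(k+D)(\phi+D)_+}{\varrho}=D-g,\qquad \phi\le D-2g .
\]
\end{lemma}
\begin{proof}
Lemma~\ref{lem-avg} with $\lambda=A=0$ gives $0<X\le(\gamma-z)g-2D^2$. This proves the first assertion and shows that $g>0$. Choose $t\in[0,D]$ with $p(t)=g$, and put $x=\phi+t$.

Suppose that $x<0$. Then $p$ has slope $1$ near $t$, so $t=D$. Hence $g=D$ and $\phi<-D$, and the other two assertions hold.

Suppose that $x\ge0$. By~\eqref{e-k}, \eqref{e-ell} and Lemma~\ref{lem-loc},
\[
 2(k+t)-\varrho=b-\frac{7\gamma}3+2z+t+x\ge0.
\]
Thus $x\le 2x(k+t)/\varrho=2(t-g)$, and
\[
 2x\le4(D-g)\le\frac{D^2}g<\gamma-z.
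\]
The right derivative of $p$ at $t$ is therefore
\[
 \frac{\varrho-k-t-x}{\varrho}=\frac{4\gamma/3-z-2x}{\varrho}>0.
\]
So again $t=D$. The second assertion is the equation $p(D)=g$, and the third is the inequality $x\le2(D-g)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop-main}]
Since $\phi\le D<\gamma/2$ and $b\ge7\gamma/3$, equation~\eqref{e-ell} gives $\varrho\ge b-D$ and $\varrho\ge2\gamma$. We show that $X+\gamma E/6\le\gamma^2/32$ in two cases.

\smallskip
\emph{Case 1: $g\ge D/3$.} Here $\phi\le D-2g\le g$. Take $\lambda=\gamma/(3\varrho)\le1/6$. For $-g\le t\le D$, we have
\[
 J(t)+\lambda(\phi-t)_+\le\min\{t,g\}+\lambda(g-t)_+\le g.
\]
For $-D\le t\le-g$, the left side is at most $-g+4\lambda g\le g$. So Lemma~\ref{lem-avg} applies with $A=0$. Together with Lemma~\ref{lem-g}, it gives
\[
 X+\frac\gamma3E\le\gamma g-2D^2+\frac\gamma3(D-g)+\frac\gamma3(D-2g)=\frac{2\gamma}3D-2D^2 .
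\]
Since $E\ge D$, we conclude that $X+\gamma E/6\le\gamma D/2-2D^2\le\gamma^2/32$.

\smallskip
\emph{Case 2: $g<D/3$.} Take $\lambda=\gamma/(6\varrho)\le1/12$. By Lemma~\ref{lem-g},
\[
 (\phi-t)_+\le(D-3g)+(g-t)_+.
\]
The function $J(t)+\lambda(g-t)_+$ is at most $g$ on $[-g,D]$. On $[-D,-g]$, it is at most $-g+\lambda(g+D)\le g+\lambda(D-23g)$. So Lemma~\ref{lem-avg} applies with
\[
 A=\lambda\bigl(D-3g+(D-23g)_+\bigr).
\]
Using $(b-D)\lambda\le\gamma/6$ and Lemma~\ref{lem-g}, we obtain
\begin{align*}
 X+\frac\gamma6E&\le\gamma g-2D^2+\frac\gamma6\Bigl[(D-3g)+(D-23g)_++(D-g)+(D-2g)\Bigr]\\
 &=\frac\gamma2D-2D^2+\frac\gamma6(D-23g)_+ .
\end{align*}
If $D\le23g$, this is at most $\gamma^2/32$. Otherwise $2D^2<\gamma g<\gamma D/23$, so $D<\gamma/46$. The bound is then less than $2\gamma D/3<\gamma^2/69$.

\smallskip
Both cases contradict Lemma~\ref{lem-loc}.
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm-1}]
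Suppose that $G$ has $n$ vertices and $m$ edges, and that $\Delta_r(G)<(r-1-\gamma)n$. Choose $\gamma'\in(\gamma,\frac3{7r}]$ with $\Delta_r(G)\le(r-1-\gamma')n$. Proposition~\ref{prop-main} gives
\[
 B_r(\gamma)=1-\frac{2m}{n^2}\ge B_r(\gamma').
\]
This is impossible, because $B_r$ is strictly increasing on $[0,\frac3{7r}]$.
\end{proof}

\section{Triangles at every density}\label{sec-4}

Near the Mantel threshold, the inequality $b\ge7\gamma/3$ fails, and we need different weights. In this section we keep only the notation introduced at the start of Section~\ref{sec-2}.

Let $e=m/n^2>1/4$ and $h=6.88\sqrt e-2$. We assume, for a contradiction, that $\sum_{x\in R}\delta(x)\le h$ for every triangle $R$ of $G$.

\subsection{An inequality on every edge}

To a function $\ell\colon V\to[0,1]$, we attach the total weight $L=\ell(V)$ and the weighted degree $f(x)=\int_{N(x)}(1-\ell)$. Put
\[
 F=\max\Bigl\{\max_xf(x),\ \frac h3,\ \frac{1-L}2\Bigr\},\qquad
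 M=\max\Bigl\{\frac{h-F}2,\ 1-L-F\Bigr\},
\]
\[
 \kappa=F+M-1,\qquad t_x=M-\delta(x),\qquad \tau_x=\kappa\ell_x+\int_V\min\{\ell_x,\ell\}.
\]
We have $M\le F$, and $M=F$ whenever $F>\max f$. Also $\kappa\ge-L$ and $\min\{\ell_x,\ell_y\}\ge\ell_x\ell_y$, so $\tau_x\ge0$.

\begin{lemma}\label{lem-fix}
There is a function $\ell$ such that $(1-\ell_x)t_x\le\tau_x$ for every vertex $x$, and such that $t_x\ge0$ and $(1-\ell_x)t_x=\tau_x$ whenever $\ell_x>0$.
\end{lemma}
\begin{proof}
Put $\xi_x=\min\{t_x,(1-\ell_x)t_x\}-\tau_x$, which depends continuously on $\ell$. Replace each $\ell_x$ by the point of $[0,1]$ nearest to $\ell_x+\xi_x$. By Brouwer's theorem, this map of $[0,1]^V$ has a fixed point.

At a fixed point, $\xi_x\le0$ if $\ell_x<1$. The same holds if $\ell_x=1$, because $\tau_x\ge0$. This gives the first assertion when $t_x\ge0$, and that assertion is trivial when $t_x<0$. If $\ell_x>0$, then also $\xi_x\ge0$. Hence $t_x\ge\tau_x\ge0$, and equality holds.
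\end{proof}

Fix such a function $\ell$, and let $P=\{x:\ell_x>0\}$.

\begin{lemma}\label{lem-edge}
Every edge $xy$ satisfies $f(x)+f(y)\le F+M$.
\end{lemma}
\begin{proof}
If $x$ and $y$ have no common neighbor, then $f(x)+f(y)\le1-L\le F+M$.

Otherwise, let $v$ be a common neighbor of least weight, and put $\psi=\ell_v$. A vertex of weight less than $\psi$ is adjacent to at most one of $x$ and $y$. Hence
\[
 f(x)+f(y)\le(1-\psi)\bigl(\delta(x)+\delta(y)\bigr)+\int_V(\psi-\ell)_+ .
\]
The triangle $xyv$ gives $\delta(x)+\delta(y)\le h-\delta(v)\le F+M+t_v$. Since $(\psi-\ell)_+=\psi-\min\{\psi,\ell\}$, we conclude that
\[
 f(x)+f(y)\le F+M+(1-\psi)t_v-\tau_v\le F+M. \qedhere
\]
\end{proof}

\begin{lemma}\label{lem-count}
We have $M=(h-F)/2$, $\kappa>-L$ and $\ell_x<1$ for all $x$. Moreover,
\begin{equation}\label{e-master}
 2e\le F\Bigl(1+\frac h2-\frac{3F}2\Bigr)+L(h-2F)-\int_P\frac{1+\ell_x}{1-\ell_x}\,\tau_x .
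\end{equation}
\end{lemma}
\begin{proof}
We first show that
\begin{equation}\label{e-f}
 \int_Vf\le M+(F-M)(1-L-F)-\int_Pt_x .
\end{equation}
We have $f\le F$ everywhere, and $f(x)\le\delta(x)=M-t_x$ on $P$. This proves~\eqref{e-f} if $F=M$. If $F>M$, then $F=f(u)$ for some vertex $u$, and Lemma~\ref{lem-edge} gives $f\le M$ on $N(u)$. Now~\eqref{e-f} follows from
\[
 \|V\setminus(P\cup N(u))\|\le\int_{V\setminus N(u)}(1-\ell)=1-L-F.
\]

By double counting, $2e=\int_Vf+\int_V\ell\delta$. Here $\int_V\ell\delta=LM-\int_P\ell_xt_x$. Therefore
\[
 2e\le M(1+L)+(F-M)(1-L-F)-\int_P(1+\ell_x)t_x .
\]
If $M=1-L-F$, then the right side is at most $2M(1-M)\le1/2$, contrary to $e>1/4$. Hence $M=(h-F)/2$ and $\kappa>-L$.

A vertex with $\ell_x=1$ would have $\tau_x=\kappa+L>0$, which Lemma~\ref{lem-fix} excludes. So $t_x=\tau_x/(1-\ell_x)$ on $P$, and~\eqref{e-master} follows.
\end{proof}

\subsection{Estimating the last term}

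Suppose that $L>0$. Choose two vertices independently, each with probability proportional to $\ell$, and let $\alpha\ge\beta$ be their weights. For real $\nu$, put
\[
 K(\nu)=\mathbb E\Bigl[\Bigl(\frac1{1-\alpha}+\frac\beta{1-\beta}\Bigr)\Bigl(\frac1\alpha-\nu\Bigr)\Bigr].
\]
The first factor is the mean of $\frac{1+\alpha}{1-\alpha}$ and $\frac{1+\beta}{1-\beta}$. For $\nu=-\kappa/L$, we have $\tau_x=\int_V(\min\{\ell_x,\ell\}-\nu\ell_x\ell)$. Symmetrizing the double sum, we get
\begin{equation}\label{e-K}
 \int_P\frac{1+\ell_x}{1-\ell_x}\,\tau_x=L^2K(-\kappa/L).
\end{equation}

\begin{lemma}\label{lem-K}
If $\nu\le2/5$, then $K(\nu)\ge4.04-\nu$. If $2/5\le\nu\le1$, then
\[
 K(\nu)-4\nu+6\nu^2\ge\frac29(4-\nu)^2.
\]
\end{lemma}
\begin{proof}
Put $\theta=\beta/(1-\beta)$. For $\nu\le1$, the random variable in the definition of $K(\nu)$ is increasing in $\theta$, and it equals
\begin{equation}\label{e-ker}
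 \frac{1+\theta}\alpha+\frac{1-\nu}{1-\alpha}-\nu\theta\ \ge\ \bigl(\sqrt{1+\theta}+\sqrt{1-\nu}\,\bigr)^2-\nu\theta .
\end{equation}
Replacing $\theta$ by $0$, we get $K(3/4)\ge9/4$ and $K(1)\ge1$.

Now let $\nu=2/5$. Split $(0,1)$ into $I_1=(0,\frac15)$, $I_2=[\frac15,\frac13)$ and $I_3=[\frac13,1)$. For $\beta$ in these intervals, $\theta$ is at least $0$, $\frac14$ and $\frac12$, respectively. The left side of~\eqref{e-ker} decreases in $\alpha$ on $(0,\frac12]$. Using this for $\alpha\in I_1\cup I_2$, and the right side of~\eqref{e-ker} for $\alpha\in I_3$, we obtain the following lower bounds.
\[
 \begin{array}{c|ccc}
  & \beta\in I_1 & \beta\in I_2 & \beta\in I_3\\ \hline
 \alpha\in I_1 & 5.75 & & \\
 \alpha\in I_2 & 3.90 & 4.55 & \\
 \alpha\in I_3 & 3.14 & 3.48 & 3.79
 \end{array}
\]
Let $p_i$ be the probability that the weight of one chosen vertex lies in $I_i$. Then
\[
 K(2/5)-3.64\ge2.11p_1^2+0.91p_2^2+0.15p_3^2-p_1p_3-0.32p_2p_3 .
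\]
This is nonnegative, because $p_1p_3\le2.11p_1^2+0.12p_3^2$ and $0.32p_2p_3\le0.91p_2^2+0.03p_3^2$.

The function $K$ is affine with slope at most $-1$, so $K(2/5)\ge3.64$ gives the first assertion. By interpolation, $K(\nu)\ge5.24-4\nu$ on $[\frac25,\frac34]$ and $K(\nu)\ge6-5\nu$ on $[\frac34,1]$. The second assertion therefore reduces to
\[
 52\nu^2-56\nu+15.16\ge0\qquad\text{and}\qquad 52\nu^2-65\nu+22\ge0 .
\]
Both quadratics have negative discriminant.
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm-3}]
By Lemma~\ref{lem-count}, we have $\kappa=(h+F)/2-1$. If $L>0$, put $\nu=-\kappa/L$, so that $\nu<1$.

\smallskip
\emph{Case 1: $L=0$ or $\nu\le2/5$.} By~\eqref{e-K} and Lemma~\ref{lem-K}, the sum over $P$ in~\eqref{e-master} is at least $4.04L^2+\kappa L$. With $A=1+h/2=3.44\sqrt e$, this gives
\[
 2e\le A(F+L)-1.5F^2-2.5FL-4.04L^2 .
\]
The maximum of the right side over all real $F$ and $L$ is $\frac{304}{1799}A^2$. This is less than $2e$, because $304\cdot3.44^2=3597.4144<3598$. We have reached a contradiction.

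\smallskip
\emph{Case 2: $2/5<\nu<1$.} Substituting $F=2-h-2\nu L$ into~\eqref{e-master}, we get
\[
 2e\le2(h-1)(2-h)+\bigl[3h-4-(7h-10)\nu\bigr]L-\bigl[K(\nu)-4\nu+6\nu^2\bigr]L^2 .
\]
Write $h=1.44+\eta$, where $\eta>0$. The coefficient of $L$ is at most
\[
 0.08(4-\nu)+0.2\eta\le(4-\nu)\Bigl(0.08+\frac\eta{15}\Bigr).
\]
Applying Lemma~\ref{lem-K} and maximizing over $L$, we obtain
\[
 2e\le0.4928+0.24\eta-2\eta^2+\frac98\Bigl(0.08+\frac\eta{15}\Bigr)^2\le\frac12+0.252\eta .
\]
However, $2e=\frac12(1+\eta/3.44)^2>\frac12+0.29\eta$, a contradiction.
\end{proof}

\section{The extremal family and the upper bounds}\label{sec-5}

Deleting edges does not increase $\Delta_r$. It therefore suffices to construct graphs with at least $m$ edges. In particular, $T_{n,r}$ shows that $\Delta_r(n,m)\le(r-1)n$ for $m\le t_r(n)$.

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm-1}]
We may assume that $n$ is large in terms of $r$. Put $a=(1+\gamma/2)/r$ and $q=\lfloor(a-\gamma/4)n\rfloor$, so that $q\ge n/(2r)\ge\gamma n/2$. Take the complete $r$-partite graph on $n$ vertices with two classes of size $q$ and with the other classes as equal as possible. Delete $j$ disjoint perfect matchings between the first two classes, where $0\le j\le q$.

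Every $r$-clique of the resulting graph $G_j$ has degree sum $(r-1)n-2j$. Since
\[
 (r-2)a^2+2\Bigl(a-\frac\gamma4\Bigr)^2+\gamma\Bigl(a-\frac\gamma4\Bigr)=B_r(\gamma),
\]
we have $e(G_j)=m+q(\gamma n/2-j)+O_r(n)$. So $e(G_j)\ge m$ for $j=\lfloor\gamma n/2\rfloor-C_r$, where $C_r$ is a large enough integer constant. If this value of $j$ is negative, then $\gamma n=O_r(1)$, and we use $T_{n,r}$ instead.
\end{proof}

For $r=3$, the equation $1-2m/n^2=B_3(\gamma)$ has the solution $\gamma=4-\sqrt{48m}/n$. This lies in $[0,1/7)$ when $0.31n^2\le m\le n^2/3$, and Corollary~\ref{cor-2} follows.

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm-3}]
Put $q=\lceil\sqrt{m/3}\,\rceil$, so that $12q<\sqrt{48m}+12$. It suffices to show that $\Delta_3(n,m)\le12q-2n$.

If $q>n/3$, this follows from $\Delta_3(n,m)\le2n$. Otherwise $2n/7<q\le n/3$, so $0<7q-2n\le q$. Join an independent set of size $n-2q$ to a $(7q-2n)$-regular bipartite graph with $q$ vertices in each class. The resulting graph has $3q^2\ge m$ edges, and each of its triangles has degree sum $12q-2n$.
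\end{proof}

\section{Concluding remarks}\label{sec-6}

We have determined $\Delta_r(n,m)$, up to an additive constant, on the top quarter of every interval~\eqref{e-range}. The exact asymptotics below the range of Theorem~\ref{thm-1} remain open.

\medskip\noindent
\textbf{The constant at the Mantel threshold.}
Corollary~\ref{cor-2} does not extend all the way to $m=\lfloor n^2/4\rfloor+1$. A construction with a constant near $1.4639$ has been reported in the online discussion of~\cite{Bloom}. We give an explicit example for completeness and claim no priority for it.

Take classes $W,I,J,R$ of sizes about $0.427n$, $0.2465n$, $0.071n$ and $0.2555n$. Join $W$ completely to $I\cup R$, and join $I$ completely to $J$. Between $W$ and $J$, place a nearly biregular graph in which each vertex of $W$ has about $0.031n$ neighbors. Inside $R$, place a nearly regular bipartite graph of degree about $0.0385n$. For large $n$, this graph has more than $0.25001n^2$ edges. Its triangles have the types $WIJ$ and $WRR$, and their degree sums are at most $(1.464+o(1))n$. Therefore
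\[
 1.44n<\Delta_3\bigl(n,\lfloor n^2/4\rfloor+1\bigr)\le(1.464+o(1))n .
\]

\medskip\noindent
\textbf{The range of the formula.}
What is the least density above which $\Delta_3(n,m)=\sqrt{48m}-2n+O(1)$? By the example and Corollary~\ref{cor-2}, it lies in $(0.25,0.31]$. For $r\ge4$, we know of no density in~\eqref{e-range} at which the graphs $G_j$ can be improved asymptotically. It is natural to ask whether the formula of Theorem~\ref{thm-1} then holds on the whole interval.

\medskip\noindent
\textbf{Three pages of a triangle.}
In a $K_4$-free graph, the common neighborhoods of the three edges of a triangle are disjoint. Their total size is at least the degree sum of the triangle minus $n$. By Theorem~\ref{thm-3}, every $K_4$-free graph with more than $n^2/4$ edges therefore has a triangle such that more than $0.44n$ vertices are adjacent to two of its vertices. The joins of Section~\ref{sec-5} show that $0.44$ cannot be replaced by a constant larger than $2\sqrt3-3=0.4641\ldots$\,.

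\end{document}
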